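\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem \ref{Main}}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\dens}{\overline d}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Extending pseudo-Anosov maps]{Extending pseudo-Anosov maps by surgery and recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Biringer, Johnson and Minsky: an invariant lamination of a pseudo-Anosov map on the boundary of a $3$-manifold is a projective limit of meridians exactly when some power of the map extends over a nontrivial compression body in the manifold. The proof consists of two applications of outermost-arc surgery and one of Poincar\'e recurrence.
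\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact, orientable, irreducible $3$-manifold and $\Sigma$ is a compressible component of $\partial M$ of genus at least $2$. An essential simple closed curve on $\Sigma$ is a \emph{meridian} if it is the boundary of a properly embedded disk in $M$. The \emph{limit set} $\Lambda(M)\subset\PML(\Sigma)$ consists of all limits of projective measured laminations supported on meridians.

Our purpose is to give an elementary proof of the following result.

\begin{theorem}[Biringer--Johnson--Minsky \cite{BJM}]\label{Main}
For a pseudo-Anosov homeomorphism $f:\Sigma\to\Sigma$, the following are equivalent:
\begin{enumerate}
\item the stable lamination of $f$ belongs to $\Lambda(M)$;
\item the unstable lamination of $f$ belongs to $\Lambda(M)$;
\item $f^k$ partially extends to $M$ for some $k\geq1$.
\end{enumerate}
\end{theorem}

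A \emph{compression body} with exterior boundary $\Sigma=\Sigma\times\{1\}$ is what results from $\Sigma\times[0,1]$ when $2$-handles are added along $\Sigma\times\{0\}$ and all boundary spheres are capped with balls. It is \emph{nontrivial} unless it is a product. A homeomorphism of $\Sigma$ \emph{partially extends} to $M$ when it is the restriction of a self-homeomorphism of a nontrivial compression body $C\subset M$ with exterior boundary $\Sigma$.

\subsection*{Remarks}
There are three earlier approaches to Theorem \ref{Main}. The original one \cite{BJM} studies algebraic limits of hyperbolic compression bodies, and relies on tameness, pleated surfaces and the quasi-convexity of disk sets in the curve complex. Biringer and Lecuire \cite{BL} have adapted it to reducible maps. Maher and Schleimer \cite{MS} instead use train track splitting sequences, subsurface projections and the Masur--Minsky distance formula.

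The most elementary of the three, and the closest to ours, is that of Ackermann \cite{Ack}, which develops work of Casson and Long \cite{CL,Long}. He builds meridians of controlled size, at every small scale, out of arcs of the two invariant laminations. He then combines a finiteness theorem of Long with a bound on chains of compression bodies to obtain a finite family of compression bodies that $f$ permutes.

The proof below needs no hyperbolic $3$-manifolds, no curve complex, no estimates on how the two laminations cross, and no finiteness or chain condition for compression bodies. Laminations whose complementary regions are not all triangles require no separate treatment. The longer proofs do yield extra information that we do not pursue, such as the maximal compression body of \cite{BJM} and the finiteness statement of \cite{Ack}.

Several of our ingredients are borrowed. From \cite{BJM} we take the easy implication and the idea of pulling the set of meridians back by powers of $f$. The use of outermost-arc surgery to find meridians of bounded length goes back to \cite{CL,Long}. Claim \ref{absorb} is a density version of the argument in \cite{BL} that identifies a limit of disk sets by compressing a multicurve. What appears to be new is the comparison of consecutive shortest meridians in Section \ref{short}, and the use of recurrence in Section \ref{sequence} in place of a finite invariant family of compression bodies.

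\vspace{3mm}
Here is an outline. After two sections of standard material, we consider the sets $\CD_n$ of curves that $f^n$ sends to meridians. Section \ref{sequence} shows that a power of $f$ partially extends as soon as one curve lies in $\CD_n$ for a set of $n$ of positive upper density. Take a largest multicurve $\Gamma$ with this property. By recurrence, some $\Gamma\cup f^k(\Gamma)$ also has the property, and surgery then shows that $\Gamma$ and $f^k(\Gamma)$ determine the same compression body.

Section \ref{short} supplies the curve. Suppose that the stable lamination $\lambda_+$ is a limit of meridians. If the shortest curve of $\CD_n$ is very long, it must be close to $\lambda_+$, since otherwise surgery would shorten it. But then $f^{-1}$ takes it to a shorter curve of $\CD_{n+1}$. So the shortest curves have bounded length, and one of them occurs with positive upper density.

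\section{Preliminaries}

We record here the facts about surfaces and about sets of integers that will be used. For the former, see \cite{CB}, \cite{FLP} and \cite[Chapters 8 and 9]{Th}.

\subsection{Laminations}
Fix a hyperbolic metric on $\Sigma$. A \emph{curve} is an isotopy class of essential simple closed curves, which we identify with its geodesic representative. Only finitely many curves have length below any given bound. A \emph{multicurve} is a nonempty set of pairwise disjoint curves; it has at most $3\operatorname{genus}(\Sigma)-3$ elements. Geodesics \emph{cross} if they meet transversely, and $i(\cdot,\cdot)$ denotes geometric intersection number.

Hyperbolic length extends to a continuous homogeneous function $\ell$ on the space $\ML(\Sigma)$ of measured laminations, and homeomorphisms of $\Sigma$ act on this space by continuous homogeneous maps. The set $\{\ell=1\}$ is compact, and we identify it with $\PML(\Sigma)$. By a \emph{leaf} of a measured lamination we mean a leaf of its support.

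If $\nu_n\to\nu$ in $\ML(\Sigma)$, then in the universal cover each leaf of $\nu$ is a limit of leaves of $\nu_n$. Crossing is an open condition, so we have:

\begin{fact}\label{open}
Let $\nu_n\to\nu$ in $\ML(\Sigma)$, and let $a_n$ be geodesic arcs converging, uniformly on compact sets, to a complete geodesic $g$. If the interior of $a_n$ does not cross $\nu_n$ for any $n$, then $g$ does not cross $\nu$.
\end{fact}

\subsection{Pseudo-Anosov maps}
We use the following part of Nielsen--Thurston theory; see \cite[Chapters 5 and 6]{CB} and \cite[Expos\'e 12]{FLP}. As in \cite{BJM}, the attracting lamination is the one called stable.

\begin{fact}\label{pA}
A pseudo-Anosov map $f$ has a dilatation $\mu>1$ and stable and unstable laminations $\lambda_+,\lambda_-\in\ML(\Sigma)$ of length $1$, such that:
\begin{enumerate}
\item $f(\lambda_\pm)=\mu^{\pm1}\lambda_\pm$, and for every curve $\gamma$ we have $f^{n}(\gamma)\to\lambda_\pm$ in $\PML(\Sigma)$ as $n\to\pm\infty$;
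\item each half-leaf of $\lambda_\pm$ is dense in its support, and the complementary regions are finite-sided ideal polygons;
\item the support of $\lambda_\pm$ has only one transverse measure up to scale.
\end{enumerate}
\end{fact}

The next lemma is a familiar consequence.

\begin{lemma}\label{fill}
Let $\nu\in\ML(\Sigma)$ have length $1$. If some complete geodesic $g$ crosses neither $\lambda_+$ nor $\nu$, then $\nu=\lambda_+$.
\end{lemma}

\begin{proof}
A complete geodesic that does not cross $\lambda_+$ is either a leaf of $\lambda_+$ or a diagonal of a complementary polygon. In both cases it is asymptotic to a half-leaf, so it accumulates tangentially on every leaf of $\lambda_+$. Hence a leaf of $\nu$ that crossed $\lambda_+$ would also cross $g$. It follows that each leaf of $\nu$ is a leaf of $\lambda_+$ or a diagonal. A diagonal would be an isolated leaf that is not closed, and such a leaf carries no measure. So $\nu$ and $\lambda_+$ have the same support, and Fact \ref{pA}(3) applies.
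\end{proof}

\subsection{Recurrence}
The \emph{upper density} of a set $A\subset\BZ$ is
$$\dens(A)=\limsup_{N\to\infty}\frac{|A\cap[1,N]|}{N}.$$
It is monotone, translation invariant and finitely subadditive. In particular, if finitely many sets cover a set of positive upper density, then one of them has positive upper density. We need the simplest form of Poincar\'e recurrence.

\begin{lemma}\label{recurrence}
If $\dens(A)>0$, then $\dens\big(A\cap(A-k)\big)>0$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Otherwise, for each $m$ the translates $A-1,\ldots,A-m$ meet pairwise in sets of upper density zero. Counting their points in $[1,N]$ gives $m\,|A\cap[1,N]|\leq N+o(N)$. Thus $\dens(A)\leq 1/m$ for every $m$.
\end{proof}

\section{Meridians and compression bodies}

This section contains two classical lemmas, with proofs. Write $\CD(M)$ for the set of meridians. By Dehn's lemma, it consists of the curves on $\Sigma$ that are null-homotopic in $M$.

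\begin{lemma}[Surgery]\label{surgery}
Suppose that $\gamma,\delta\in\CD(M)$ cross. Then some arc $a\subset\delta$ meets $\gamma$ exactly in its two endpoints and has the following property: if $b_1,b_2$ are the arcs into which these points divide $\gamma$, then the loops $a\cup b_1$ and $a\cup b_2$ both represent elements of $\CD(M)$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\delta$ bound transverse disks $D$ and $E$. Among the arc components of $D\cap E$, choose one, $e$, that is outermost in $E$; closed components can be ignored. It cuts off an arc $a\subset\delta$ whose interior misses $\gamma$. Relative to its endpoints, $a$ is homotopic in $E$ to $e$, and $e$ is homotopic in $D$ to each $b_j$. So the simple loop $a\cup b_j$ is null-homotopic in $M$. It is essential in $\Sigma$, because distinct geodesic arcs in a hyperbolic surface are never homotopic relative to their endpoints.
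\end{proof}

For a multicurve $\Gamma$, let $\ncl{\Gamma}$ be the normal subgroup of $\pi_1\Sigma$ generated by its elements. The following extension criterion is well known; compare \cite[Lemma 5.2]{CG}.

\begin{lemma}[Extension]\label{extension}
Let $\Gamma\subset\CD(M)$ be a multicurve and let $h:\Sigma\to\Sigma$ be a homeomorphism with $\ncl{h(\Gamma)}=\ncl{\Gamma}$. Then $h$ partially extends to $M$.
\end{lemma}

The proof uses three basic properties of a compression body $C$. It is irreducible; its interior boundary $\partial_-C=\partial C\setminus\Sigma$ is $\pi_1$-injective; and each closed, connected, orientable, $\pi_1$-injective surface of positive genus embedded in its interior is parallel to a component of $\partial_-C$. See \cite{Bon}. The last property comes from isotoping the surface into a collar of $\partial_-C$ and applying \cite[Section 3]{Wal}.

\begin{proof}
Choose disjoint disks in $M$ bounded by the curves of $\Gamma$. Take a regular neighborhood of their union with $\Sigma$, and fill each boundary sphere with the ball it bounds in $M$. The result is a nontrivial compression body $C\subset M$ with $\pi_1C=\pi_1\Sigma/\ncl{\Gamma}$.

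The curves of $h(\Gamma)$ are meridians of $C$, so the same construction applied to them gives a compression body $C'\subset C\setminus\partial_-C$. The map $h$ extends, one handle at a time, to a homeomorphism $C\to C'$.

By hypothesis, $\pi_1C'\to\pi_1C$ is an isomorphism. So each component $F$ of $\partial_-C'$ is $\pi_1$-injective in $C$, and cobounds a product with a component of $\partial_-C$. This product misses $\Sigma$ and has frontier $F$, so it misses the connected set $C'\setminus F$. Thus $C$ is obtained from $C'$ by attaching collars along $\partial_-C'$, and there is a homeomorphism $C'\to C$ that is the identity on $\Sigma$. The composition $C\to C'\to C$ extends $h$.
\end{proof}

\section{A Sequence of Disk Sets}\label{sequence}

In this section $f:\Sigma\to\Sigma$ is an arbitrary homeomorphism. Partial extension depends only on the isotopy class, so we may take $f$ to be smooth. For $n\in\BZ$, put
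$$\CD_n=f^{-n}\big(\CD(M)\big).$$
This is the set of meridians that one gets by using $f^n$ to identify the hyperbolic surface $\Sigma$ with the boundary component of $M$. Hence \emph{Lemma \ref{surgery} holds with any $\CD_n$ in place of $\CD(M)$.}

For a set $X$ of curves, let
$$A(X)=\{n\in\BZ \mid X\subset\CD_n\},$$
and call $X$ \emph{frequent} if $\dens(A(X))>0$. A subset of a frequent set is frequent. So is the image of a frequent set under a power of $f$, because $A(f^k(X))=A(X)-k$.

\begin{prop}\label{extending}
If $\{\alpha\}$ is frequent for some curve $\alpha$, then $f^k$ partially extends to $M$ for some $k\geq1$.
\end{prop}

\begin{proof}
Frequent multicurves exist by hypothesis. Let $\Gamma$ be one with the greatest possible number of elements.

\begin{claim}\label{absorb}
If $\gamma$ is a curve and $\Gamma\cup\{\gamma\}$ is frequent, then $\gamma\in\ncl{\Gamma}$.
\end{claim}

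\begin{proof}[Proof of the claim]
We use induction on $i(\gamma,\Gamma)$. If this is zero, then $\Gamma\cup\{\gamma\}$ is a frequent multicurve, so $\gamma\in\Gamma$ by maximality.

Otherwise, $\gamma$ crosses some $\delta\in\Gamma$. For each $n\in A(\Gamma\cup\{\gamma\})$, apply Lemma \ref{surgery} to $\gamma,\delta\in\CD_n$. The resulting arc is one of the finitely many into which $\gamma$ cuts $\delta$, so a single arc $a$ occurs for a set of $n$ of positive upper density. Let $\gamma_j$ be the curve represented by $a\cup b_j$, for $j=1,2$. Then both sets $\Gamma\cup\{\gamma_j\}$ are frequent.

The loop $a\cup b_j$ meets $\Gamma$ in the arc $a$ and in at most $i(\gamma,\Gamma)-2$ further points. A small isotopy replaces the arc of intersection by at most one point, so $i(\gamma_j,\Gamma)<i(\gamma,\Gamma)$. By induction, $\gamma_1,\gamma_2\in\ncl{\Gamma}$. Orienting $a$, $b_1$ and $b_2$ to start at the same point, we get
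$$\gamma=b_1b_2^{-1}\simeq(b_1a^{-1})(ab_2^{-1})\in\ncl{\Gamma}.$$
This completes the induction.
\end{proof}

By Lemma \ref{recurrence}, there is some $k\geq1$ for which
$$A\big(\Gamma\cup f^k(\Gamma)\big)=A(\Gamma)\cap\big(A(\Gamma)-k\big)$$
has positive upper density. So $\Gamma\cup f^k(\Gamma)$ is frequent, and hence so is its image $f^{-k}(\Gamma)\cup\Gamma$. The claim now gives
$$\ncl{f^k(\Gamma)}\subset\ncl{\Gamma}\quad\text{and}\quad\ncl{f^{-k}(\Gamma)}\subset\ncl{\Gamma}.$$
Applying $f^k$ to the second inclusion shows that the first is an equality.

Finally, choose $n\in A(\Gamma)$. The multicurve $\Delta=f^n(\Gamma)$ lies in $\CD(M)$ and satisfies $\ncl{f^k(\Delta)}=\ncl{\Delta}$. By Lemma \ref{extension}, $f^k$ partially extends.
\end{proof}

\section{Shortest Meridians and the Proof of Theorem \ref{Main}}\label{short}

Now let $f$ be pseudo-Anosov, with $\lambda_\pm$ and $\mu$ as in Fact \ref{pA}. For each $n\geq0$, choose a shortest curve $\gamma_n\in\CD_n$ and write $s_n=\ell(\gamma_n)$. The following proposition will provide the curve that Proposition \ref{extending} asks for.

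\begin{prop}\label{bounded}
If $\lambda_+\in\Lambda(M)$, then the sequence $(s_n)_{n\geq0}$ is bounded.
\end{prop}

We first show that a long shortest curve must be close to $\lambda_+$.

\begin{lemma}\label{direction}
Assume that $\lambda_+\in\Lambda(M)$. Along any subsequence on which $s_n\to\infty$, we have $\gamma_n/s_n\to\lambda_+$ in $\ML(\Sigma)$.
\end{lemma}

\begin{proof}
By compactness, it is enough to assume that $\gamma_n/s_n\to\nu$ along the subsequence and to prove that $\nu=\lambda_+$. Since $f$ fixes the projective class of $\lambda_+$, this class lies in $f^{-n}(\Lambda(M))$ for every $n$. We can therefore choose measured laminations $\lambda_n\to\lambda_+$ such that the leaves of $\lambda_n$ belong to $\CD_n$. Let $\delta_n\in\CD_n$ be a leaf of $\lambda_n$.

There is an arc $a_n\subset\delta_n$ of length at least $s_n/2$ whose interior does not cross $\gamma_n$. This is clear if $\delta_n$ does not cross $\gamma_n$, as $\ell(\delta_n)\geq s_n$. If it does, take the arc given by Lemma \ref{surgery}. Together with the shorter of the two arcs of $\gamma_n$, it forms a loop representing an element of $\CD_n$, so
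$$s_n\leq\ell(a_n)+s_n/2.$$

Pass to a further subsequence on which the unit tangent vectors at the midpoints of the $a_n$ converge. Since $\ell(a_n)\to\infty$, the arcs then converge to a complete geodesic $g$. The interior of $a_n$ crosses neither $\gamma_n$ nor $\lambda_n$, so by Fact \ref{open}, $g$ crosses neither $\nu$ nor $\lambda_+$. Lemma \ref{fill} gives $\nu=\lambda_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
The curve $f^{-1}(\gamma_n)$ lies in $\CD_{n+1}$, so
\begin{equation}\label{ratio}
\frac{s_{n+1}}{s_n}\ \leq\ \ell\big(f^{-1}(\gamma_n/s_n)\big).
\end{equation}
The right side is bounded, since $\ell\circ f^{-1}$ is continuous on the compact set $\{\ell=1\}$.

Suppose that $(s_n)$ is unbounded, and consider the infinitely many $n$ with $s_{n+1}>\max\{s_0,\ldots,s_n\}$. Along these indices $s_{n+1}\to\infty$, and hence $s_n\to\infty$ by \eqref{ratio}. By Lemma \ref{direction}, the right side of \eqref{ratio} then tends to
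$$\ell\big(f^{-1}(\lambda_+)\big)=1/\mu<1.$$
But the left side is greater than $1$ for all these $n$, a contradiction.
\end{proof}

It remains to put the two propositions together.

\begin{restated}
For a pseudo-Anosov homeomorphism $f:\Sigma\to\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\lambda_+\in\Lambda(M)$;
\item $\lambda_-\in\Lambda(M)$;
\item $f^k$ partially extends to $M$ for some $k\geq1$.
\end{enumerate}
\end{restated}

\begin{proof}
Assume (1). By Proposition \ref{bounded}, there are only finitely many distinct curves among the $\gamma_n$. The corresponding sets $A(\{\gamma_n\})$ cover the nonnegative integers, so one of them has positive upper density. Proposition \ref{extending} then gives (3). The same argument for $f^{-1}$ shows that (2) implies (3), since the inverse of a map that partially extends also partially extends.

Conversely, suppose that $f^k$ extends over a nontrivial compression body $C\subset M$, and let $\gamma$ be a curve on $\Sigma$ that bounds a disk in $C$. Then $f^{kn}(\gamma)$ bounds a disk in $C$ for every $n\in\BZ$. Letting $n\to\pm\infty$ and using Fact \ref{pA}(1), we obtain (1) and (2).
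\end{proof}

\end{document}
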